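\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{mainexample}{Main Example}
\newtheorem*{defi}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\bd}{\partial}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\RR}{\mathcal{R}}

\title{The Ring of Characteristic Classes of Lie Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

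\begin{document}
\maketitle

\begin{abstract}
We prove that the intrinsic characteristic classes generate all Morita invariant characteristic classes of Lie algebroids. A rule which assigns to every Lie algebroid a class in its cohomology, compatibly with restriction to open sets and with weak Morita equivalence, is a polynomial in the intrinsic classes, whose coefficients depend only on the difference between the rank and the dimension of the base. If Morita invariance is weakened to invariance under products with $T\R$, the only new generators are the Pontryagin classes of the base. The rule is not assumed to be given by a formula, or to be continuous in any sense. We also classify the characteristic classes of Lie algebroid morphisms with a fixed target.
\end{abstract}

\section{Introduction}

Two families of classes are present in the cohomology of every Lie algebroid $A$ on a manifold $M$:
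\[
p_j(A):=\varrho_A^*\,p_j(TM)\in \HH^{4j}(A),\qquad \chr^q(A)\in\HH^{2q-1}(A),\qquad j\geqslant 1,\quad q=1,3,5,\dots
\]
The first are the Pontryagin classes of the base, pulled back by the anchor. The second are the \emph{intrinsic characteristic classes} of Crainic and Fernandes \cite{Cr,CF,Fe} (see \cite{Ku} for regular algebroids), and $\chr^1$ is a multiple of the modular class \cite{ELW}. Following work in \cite{Cr,Gi,KLW}, Frejlich \cite{Fr} proved that $\chr(\phi^!A)=\phi^*\chr(A)$ for every map $\phi$ transverse to $A$. In particular, the intrinsic classes are \emph{weak Morita invariant}, meaning that they commute with pullbacks by surjective submersions.

The aim of this paper is to prove the converse: there are no other such classes. Call $\operatorname{rk}A-\dim M$ the \emph{index} of $A$; it is unchanged by transverse pullbacks. A \emph{stable characteristic class} of degree $k$ and index $d$ is any rule which assigns a class $c(A)\in\HH^k(A)$ to each Lie algebroid of index $d$, subject to two conditions:
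\begin{itemize}\itemsep=0pt
\item[(L)] $c(A')=j^*c(A)$ if $j$ is an isomorphism of $A'$ onto the restriction of $A$ to an open set;
\item[(S)] $c(A\times T\R)=\pr^*c(A)$.
\end{itemize}
Condition (S) is the simplest instance of weak Morita invariance.

\begin{maintheorem}
For every $d$, the algebra of stable characteristic classes of index $d$ is the free graded-commutative algebra
\[
\RR=\R[p_1,p_2,\dots]\otimes\wedge\big(\chr^1,\chr^3,\chr^5,\dots\big).
\]
The weak Morita invariant ones form the subalgebra $\wedge(\chr^1,\chr^3,\chr^5,\dots)$.
\end{maintheorem}

For example, (L) and (S) characterize the modular class up to a factor in each index. There are no nonzero classes in degrees $2$ and $3$, so the Cartan $3$-class of Lie algebras has no stable extension to Lie algebroids. By \cite{Fr}, every local, weak Morita invariant class is automatically functorial for all transverse maps.

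The proof works over any fixed Lie algebroid $G$ with connected base, that is, for rules defined on morphisms $g\colon A\to G$. Examples of such rules are the relative classes of \cite{KLW,Va} and, when $G$ is a Lie algebra, the classes of flat $G$-valued one-forms.

\begin{theorem*}[relative version]
The algebra of stable characteristic classes of morphisms $g\colon A\to G$, with $A$ of index $d$, is $\HH(G)\otimes\RR$, where $x\otimes P$ stands for the rule $g^*(x)\,P(A)$.
\end{theorem*}

The closest earlier result is due to Lyakhovich, Mosman and Sharapov \cite{LMS}. They classify, modulo those which vanish in the flat case, the cocycles on $Q$-manifolds that are universal tensor polynomials in the covariant derivatives of $Q$ and of a curvature, and that are closed as a formal consequence of $Q^2=0$. These assumptions turn the problem into a stable Gelfand--Fuks computation \cite{Fu}. For transitive Lie algebroids, Mishchenko \cite{Mi} studies characteristic classes as natural transformations, by means of a classifying space. Our statement is modelled on Gilkey's theorem \cite{ABP} and on the uniqueness theorem of Freed and Hopkins for Chern--Weil forms \cite{FH}.

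The difficulty in our setting is that there is no formula to start from. The axioms concern cohomology classes rather than cocycles, and they say nothing about families. Lie algebroid cohomology is often not Hausdorff, which rules out limit arguments, and the space of solutions of the Jacobi identity is singular. We show instead that a contraction of Lie algebroids can be realized inside one singular Lie algebroid, so that $c$ is invariant under it. Contracting the powers $A^n$, $n\geqslant2$, onto their diagonals, and extrapolating in $n$, shows that $c$ only sees the adjoint representation up to homotopy. A splitting principle then replaces the latter by a pair of honest representations.

Several ingredients have precedents. The contraction onto the diagonal is the deformation to the normal cone, as in \cite{BLM}. Degenerating a singular moduli problem to a linear one is the idea behind \cite{HJNTY}. Jet algebroids were used to represent the intrinsic classes in \cite{CF}, and our use of stable invariant theory follows \cite{Fu,LQ}.

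Section~\ref{sec:classes} fixes notation, recalls the secondary classes in the form we need, and shows that the generators of $\RR$ satisfy no relations. Section~\ref{sec:proof} derives both theorems from four propositions, and then proves these.

\section{Characteristic classes}\label{sec:classes}

We begin with conventions and standard facts. The material on VB-algebroids is from \cite{GM}, and that on secondary classes from \cite{CF,GM}.

\begin{enumerate}
\item Manifolds are smooth, Hausdorff, second countable and of pure dimension; bundles are real and of constant rank. A Lie algebroid structure on $A$ is identified with its differential on $\Omega(A)=\Gamma(\wedge A^*)$, and a morphism is a bundle map which intertwines differentials. We write $Z^{m,n}$ for the trivial bundle of rank $n$ on $\R^m$ with the zero differential. For any Lie algebroid $Y$, we have
\begin{equation}\label{eq:kunneth}
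\HH(Y\times\mathfrak g)=\HH(Y)\otimes\HH(\mathfrak g),\qquad \HH(Y\times TX)=\HH(Y)\otimes\HH(X)
\end{equation}
if $\mathfrak g$ is a Lie algebra and $X$ has a finite good cover; the second formula follows from the Poincar\'e lemma and Mayer--Vietoris. If $\mu$ is the Maurer--Cartan form of $\gl_n$, then $\HH(\gl_n)$ is the exterior algebra on $\tr\mu,\tr\mu^3,\dots,\tr\mu^{2n-1}$.

\item A \emph{VB-algebroid} $D$ over a Lie algebroid $E$, with \emph{core} $C$ and \emph{side} $V$, can be decomposed as the vector bundle $E\oplus C\oplus V\to V$. In local frames, let $y$ be the column of fibre coordinates of $V$, which are functions on the base of $D$, and $z$ that of $C$, which are one-forms on $D$. The differential extends that of $E$ by
\begin{equation}\label{eq:vb}
\dd y=\bd z-\beta y,\qquad \dd z=-\alpha z+\omega y .
\end{equation}
Here $\bd\colon C\to V$ is a bundle map, $\alpha$ and $\beta$ are the matrices of $E$-connections on $C$ and $V$, and $\omega\in\Omega^2(E;\Hom(V,C))$. The equation $\dd^2=0$ reads
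\begin{equation}\label{eq:structure}
\dd\bd=\bd\alpha-\beta\bd,\qquad \dd\alpha+\alpha^2=\omega\bd,\qquad \dd\beta+\beta^2=\bd\omega,\qquad \dd\omega=\omega\beta-\alpha\omega .
\end{equation}
The projection $D\to E$ and the zero section $o\colon E\to D$ are morphisms. VB-algebroids can be added, and pulled back along morphisms, by doing so to $(\bd,\alpha,\beta,\omega)$.

\item Changing the decomposition by $z\mapsto z+\eta y$, where $\eta\in\Omega^1(E;\Hom(V,C))$, replaces $(\alpha,\beta,\omega)$ by
\begin{equation}\label{eq:change}
\big(\alpha+\eta\bd,\ \ \beta+\bd\eta,\ \ \omega+\dd\eta+\alpha\eta+\eta\beta+\eta\bd\eta\big).
\end{equation}
We call a decomposed VB-algebroid \emph{strict} if $\omega=0$. Then $C$ and $V$ are representations of $E$, and replacing $\bd$ by $0$ gives another strict VB-algebroid $D^0$. The \emph{fat algebroid} of an arbitrary $D$ is $E\oplus\Hom(V,C)$, with the differential which extends that of $E$ by
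\begin{equation}\label{eq:fat}
\dd\eta=-\omega-\alpha\eta-\eta\beta-\eta\bd\eta ,
\end{equation}
where $\eta$ is now the tautological one-form. It squares to zero by \eqref{eq:structure}. The pullback of $D$ to its fat algebroid becomes strict after the change \eqref{eq:change}.

\item Let $\nabla=\alpha\oplus\beta$ act on $C\oplus V$, with $C$ even and $V$ odd, and let $\nabla^\dagger$ be its dual with respect to metrics on $C$ and $V$. For $q$ odd, the Chern--Simons form $i^{q+1}\mathrm{cs}^q(\nabla,\nabla^\dagger)$ is closed. Its class $\uu^q(D)\in\HH^{2q-1}(E)$ is independent of the metrics and of the decomposition, additive, and natural under pullback. For a representation $C$, we write $\uu^q(C)$ for the case $V=0$, so that
\[
\uu^q(D)=\uu^q(D^0)=\uu^q(C)-\uu^q(V)\qquad\text{if $D$ is strict.}
\]
For flat connections, $\mathrm{cs}^q(\nabla^0,\nabla^1)$ is a nonzero multiple of $\tr(\nabla^1-\nabla^0)^{2q-1}$. Consequently, for a representation $(C,\nabla)$:
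\begin{enumerate}\itemsep=0pt
\item[a)] $\tr(\nabla-\nabla^\dagger)^{2q-1}$ is closed, and represents a nonzero multiple of $\uu^q(C)$;
\item[b)] so does $\tr\alpha^{2q-1}$, if $C$ is trivialized and $\nabla=\dd+\alpha$.
\end{enumerate}
Also $\uu^q(C^*)=-\uu^q(C)$.

\item Let $\sigma_{n,L}$ be the tautological bundle on the Grassmannian $\mathrm{Gr}_n(\R^L)$. Let $X_{n,L}$ be the total space of a bundle complementary to $\sigma_{n,L}\oplus T\mathrm{Gr}_n(\R^L)$, so that $\sigma_{n,L}\oplus TX_{n,L}$ is trivial. If $L>n+k+1$, then $\HH(X_{n,L})$ agrees in degrees $\leqslant k$ with the polynomial algebra on the classes $p_j(\sigma_{n,L})$, $2j\leqslant n$. We write $\DD(\sigma)$ for the transitive Lie algebroid of derivations of a vector bundle $\sigma$. It acts on $\sigma$, and every representation of a Lie algebroid $E$ on a bundle $\phi^*\sigma$ is the pullback of this one by a morphism $E\to\DD(\sigma)$ covering $\phi$.
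\end{enumerate}

\begin{mainexample}
The tangent prolongation $TA\to TM$ is a VB-algebroid over $A$, with core $A$ and side $TM$. Its differential is determined by $\dd(\chi^T)=(\dd\chi)^T$, where $\chi^T$ is the tangent lift of $\chi\in\Omega(A)$. A decomposition is a linear connection on $A$; then $\bd$ is the anchor and $\alpha\oplus\beta$ is the basic connection. Hence
\[
\chr^q(A)=\uu^q(TA).
\]
These classes are additive under products, and vanish for tangent bundles and for $Z^{m,n}$. For morphisms $f_i\colon E\to B_i$, and for a VB-algebroid $U$ over $B$, we have
\begin{equation}\label{eq:tangent}
(f_1,f_2)^*T(B_1\times B_2)=f_1^*TB_1\oplus f_2^*TB_2,\qquad o^*TU=TB\oplus U .
\end{equation}
The second formula is obtained by linearizing \eqref{eq:vb} at $y=z=0$.
\end{mainexample}

We shall need the following form of the classical computation of $\HH(\gl_n,\mathrm O(n))$.

\begin{lemma*}
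Let $\sigma=\sigma_{n,L}$ with $L>n+k+1$, and let $Y$ be any Lie algebroid. In degrees $\leqslant k$, the algebra $\HH(Y\times\DD(\sigma))$ is generated by $\HH(Y)$ and the classes $\uu^q(\sigma)$, $q$ odd.
\end{lemma*}

\begin{proof}
The orthonormal frame bundle $F$ of $\sigma$ is a $k$-connected Stiefel manifold. The derivations which preserve the metric form the subalgebroid $TF/\mathrm O(n)$, and $S=\frac12(\nabla-\nabla^\dagger)$ is the projection along it onto the symmetric endomorphisms. Let $\mathfrak s$ be the space of symmetric $n\times n$ matrices. By the first fundamental theorem for $\mathrm O(n)$ \cite{We}, the algebra $(\wedge\mathfrak s^*)^{\mathrm O(n)}$ is generated by the $\tr S^j$. Cyclicity and transposition show that these vanish unless $j\equiv1\pmod 4$, and the remaining ones are the cocycles of item 4a).

Filter $\Omega(Y\times\DD(\sigma))$ by the powers of the ideal of forms which vanish on $Y\times TF/\mathrm O(n)$. The graded pieces are the complexes $(\Omega(Y\times TF)\otimes\wedge^j\mathfrak s^*)^{\mathrm O(n)}$, with differential $\dd\otimes1$. By averaging and \eqref{eq:kunneth}, their cohomology in total degree $\leqslant k$ is $\HH(Y)\otimes(\wedge^j\mathfrak s^*)^{\mathrm O(n)}$. So the filtration of a cocycle of degree $\leqslant k$ can be raised by subtracting a coboundary and a cocycle of the required kind. The filtration is finite, and the lemma follows.
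\end{proof}

\begin{defi}
Fix a Lie algebroid $G$ with connected base. A Lie algebroid \emph{over $G$} is a pair $(A,g)$, with $g\colon A\to G$ a morphism. A \emph{stable characteristic class over $G$}, of degree $k$ and index $d$, assigns $c(A,g)\in\HH^k(A)$ to each pair with $A$ of index $d$, in such a way that (L) and (S) hold, $A'$ and $A\times T\R$ being equipped with $gj$ and $g\pr$.
\end{defi}

We usually omit $g$. A product in which one factor is designated as being over $G$ is regarded as being over $G$ through that factor. Every $P\in\HH(G)\otimes\RR$ defines a stable class $A\mapsto P(A)$, in every index. The case $G=0$ over a point is that of the Main Theorem.

\begin{proposition}[independence]\label{pro:indep}
For each $k$ there is a Lie algebroid $A_0$ over $G$, with connected base, such that $P\mapsto P(A_0)$ is injective on the degree $k$ part of $\HH(G)\otimes\RR$. It can be chosen to have any given index.
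\end{proposition}

\begin{proof}
Let $\mathfrak a=\gl_k\ltimes\R^k$ be the affine Lie algebra. As a representation of $\gl_k$, it is the sum of $\R^k$ and a self-dual representation. By item 4, $\chr^q(\mathfrak a)$ restricts to a nonzero multiple of $[\tr\mu^{2q-1}]\in\HH(\gl_k)$. Next let $X=X_{k,L}$, with $L$ large. Its total Pontryagin class is inverse to that of $\sigma_{k,L}$, so the $p_j(TX)$ satisfy no relations in degrees $\leqslant k$. Thus $\RR\to\HH(\mathfrak a)\otimes\HH(X)$ is injective in degrees $\leqslant k$.

Put $A_0=G\times\mathfrak a\times TX$, over $G$ by the first projection. If $P\ne0$, let $P'$ be its nonzero component of lowest degree in $\HH(G)$. The component of $P(A_0)\in\HH(G)\otimes\HH(\mathfrak a)\otimes\HH(X)$ of that degree in $\HH(G)$ is obtained by evaluating the second factor of $P'$ on $\mathfrak a\times TX$, so it is nonzero. Finally, $P(A_0\times Z^{m,n})$ restricts to $P(A_0)$, so the index can be adjusted at will.
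\end{proof}

\begin{remark*}
Locality cannot be dropped from the Main Theorem: the rule which equals $\chr^1(A)$ for transitive $A$, and $0$ otherwise, is weak Morita invariant. Nor can singular algebroids be left out. On transitive algebroids alone, $\chr^1$ may be multiplied by an arbitrary function of the isomorphism type of the isotropy algebra.
\end{remark*}

\section{Proof of the Main Theorem}\label{sec:proof}

Throughout this section, $c$ is a stable characteristic class over $G$, of degree $k$ and index $d$. The proof rests on four propositions. The first frees us from the index.

\begin{proposition}[extension]\label{pro:ext}
The rule $c$ extends to Lie algebroids over $G$ of all indices, so that {\rm(L)} and {\rm(S)} hold, and
\begin{equation}\label{eq:point}
(\id,0_x)^*c(Y\times B)=c(Y)
\end{equation}
for every $Y$ over $G$, every Lie algebroid $B$, and every point $x$ of the base of $B$.
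\end{proposition}

From now on $c$ denotes this extension. Let $\Delta_n\colon Y\times B\to Y\times B^n$ be given by the diagonal of $B$; for $n=0$ it is the projection.

\begin{proposition}[extrapolation]\label{pro:poly}
If $Y$ is over $G$ and $B$ has connected base, then in $\HH^k(Y\times B)$
\[
\Delta_0^*\,c(Y)=\sum_{n=1}^{k+1}a_n\,\Delta_n^*\,c(Y\times B^n),\qquad a_n:=(-1)^{n+1}\binom{k+1}{n}.
\]
\end{proposition}

\begin{proposition}[linearization]\label{pro:lin}
Let $(B,g)$ and $(B',g')$ be over $G$, let $E$ have connected base, and let $f\colon E\to B$, $f'\colon E\to B'$ be morphisms with $gf=g'f'$. Suppose that
\[
f^*TB\simeq D\oplus D',\qquad f'^*TB'\simeq D^0\oplus D'
\]
for VB-algebroids $D$, $D'$ over $E$, with $D$ strict. Then $f^*c(B)=f'^*c(B')$.
\end{proposition}

To apply this we must make $TA$ strict without losing cohomology. Passing to its fat algebroid $J^1A$ is not enough: for $A=TM$, the bundle $TM$ is a representation of $J^1A$, so $\HH(A)\to\HH(J^1A)$ kills the Pontryagin classes. The remedy is to stabilize first. Write $\mathbf 1_k$ for the VB-algebroid with $C=V=\R^k$, $\bd=\id$ and $\alpha=\beta=\omega=0$. It is the pullback of $T(T\R^k)$ by a constant morphism.

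\begin{proposition}[splitting principle]\label{pro:split}
Let $D_A$ be a VB-algebroid over $A$ whose side $V$ is trivialized. There are a morphism $\pi\colon E\to A$ covering the identity, and a strict decomposition of $\pi^*D_A\oplus\mathbf 1_k$, with the following property. Let $\beta'$ be the connection matrix on its side $V\oplus\R^k$, and put $\tau_I=\prod_{j\in I}\tr\beta'^j$ for finite sets $I$ of odd positive integers. If $x_I\in\HH(A)$, then
\[
\sum_I\pi^*(x_I)\,[\tau_I]=0\ \text{ in }\HH^k(E)\qquad\Longrightarrow\qquad x_\varnothing=0 .
\]
In particular, $\pi^*$ is injective on $\HH^k(A)$.
\end{proposition}

\begin{proof}[Proof of the Main Theorem and of its relative version]
By Proposition~\ref{pro:indep}, $\HH(G)\otimes\RR$ injects into the algebra of stable classes of index $d$. We show that $c$ lies in the image.

\emph{Step one.} Fix $m$ and $r$. We find $P\in\HH(G)\otimes\RR$ such that $c(A)=P(A)$ for every $(A,g)$ of rank $r$ on a connected $m$-manifold $M$.

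Choose $L>2m+k+1$ and put $X=X_{m,L}\times\R^k$. Put $n_V=m+\dim X$ and $n_C=r+\dim X$, and let $\sigma=\sigma_{n_C,L'}$ with $L'>n_C+m+k+1$. Define
\[
\DD=\gl_{n_V}\times\DD(\sigma),\qquad B=G\times TX\times\DD .
\]
Let $U$ be the strict VB-algebroid over $\DD$ with side $\R^{n_V}$, core $\sigma$ and $\bd=0$. For $n\geqslant1$, consider the morphism
\[
\psi_n\colon\ B\longrightarrow G\times U\times B^{n-1},\qquad \psi_n=(\pr_G,\ o\pr_{\DD},\ \id,\dots,\id),
\]
whose target is over $G$ by its first factor, and set
\[
c_{\mathrm{univ}}:=\sum_{n=1}^{k+1}a_n\,\psi_n^*\,c\big(G\times U\times B^{n-1}\big)\in\HH^k(B).
\]
By item 4b), $\uu^q(U)$ differs from $\uu^q(\sigma)$ by a multiple of $[\tr\mu^{2q-1}]$. So the Lemma and \eqref{eq:kunneth} allow us to write
\begin{equation}\label{eq:univ}
c_{\mathrm{univ}}=\sum_I P_I\big(p_j(\sigma_{m,L}),\uu^q(U)\big)\prod_{j\in I}[\tr\mu^j],\qquad P_I\in\HH(G)\otimes\RR .
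\end{equation}
None of this depends on $A$.

Given $A$, embed $M$ in $\R^L$. The Gauss map $M\to\mathrm{Gr}_m(\R^L)\subset X_{m,L}$ pulls $\sigma_{m,L}$ back to $TM$. Composing its differential with the anchor gives a morphism $h_0\colon A\to TX_{m,L}$, and the side of $D_A:=TA\oplus h_0^*T(TX_{m,L})$ is trivial. Let $\pi\colon E\to A$ be given by Proposition~\ref{pro:split}, and put $h=(h_0\pi,0)\colon E\to TX$. Then
\[
D:=\pi^*TA\oplus h^*T(TX)=\pi^*D_A\oplus\mathbf 1_k
\]
has a strict decomposition. Its side is trivial of rank $n_V$, and its core has rank $n_C$, hence is a pullback of $\sigma$. The two representations therefore define a morphism $e\colon E\to\DD$, with $e^*U=D^0$ and $e^*\mu=\beta'$. Put $b=(g\pi,h,e)\colon E\to B$.

For $n\geqslant1$, compare the morphisms
\[
\Delta_n\circ(\pi,b)\colon\ E\to A\times B^n,\qquad \psi_n\circ b\colon\ E\to G\times U\times B^{n-1},
\]
where $A\times B^n$ is over $G$ through $A$. Both induce $g\pi\colon E\to G$. By \eqref{eq:tangent}, they pull the tangent prolongations back to $D\oplus D'$ and $D^0\oplus D'$ respectively, where
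\[
D'=(g\pi)^*TG\oplus e^*T\DD\oplus(b^*TB)^{\oplus(n-1)} .
\]
By Proposition~\ref{pro:lin} they pull $c$ back to the same class, and Proposition~\ref{pro:poly} gives $\pi^*c(A)=b^*c_{\mathrm{univ}}$. Now $b^*p_j(\sigma_{m,L})=\pi^*p_j(A)$, and
\[
b^*\uu^q(U)=\uu^q(D^0)=\uu^q(D)=\pi^*\chr^q(A)+h^*\chr^q(TX)=\pi^*\chr^q(A).
\]
So \eqref{eq:univ} yields $\pi^*c(A)=\sum_I\pi^*(P_I(A))\,[\tau_I]$, and Proposition~\ref{pro:split} gives $c(A)=P_\varnothing(A)$.

\emph{Step two.} Let $A_0$ be as in Proposition~\ref{pro:indep}, and let $A$ be any Lie algebroid over $G$ with connected base. Multiply $A$ and $A_0$ by suitable algebroids $Z^{m',n'}$, so that the two products have equal ranks and bases of equal dimension. Step one provides a single $P$ which computes $c$ on both products. By \eqref{eq:point}, $c(A)=P(A)$ and $c(A_0)=P(A_0)$. The last equation determines $P$, which is therefore independent of $A$. By (L), $c(A)=P(A)$ also holds when the base is disconnected. This proves the relative version, and the first assertion of the Main Theorem.

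\emph{Step three.} Let $G=0$. Polynomials in the $\chr^q$ are weak Morita invariant by \cite{Fr}. Conversely, let $P\in\RR$ be weak Morita invariant in index $d$, and let $P_0$ be obtained from it by setting all $p_j=0$. The normal bundle $p\colon\Sigma\to M$ of an embedding of $M$ in Euclidean space has parallelizable total space. Hence
\[
p^*P(A)=P(p^!A)=P_0(p^!A)=p^*P_0(A).
\]
Restricting to the zero section gives $P(A)=P_0(A)$, and so $P=P_0$.
\end{proof}

It remains to prove the four propositions.

\begin{proof}[Proof of Proposition~\ref{pro:ext}]
Let $B\to N$ be a vector bundle. Let $\kappa_s\colon B\to B$, $s\in[0,\infty)$, be a smooth family of bundle maps, not necessarily covering the identity, with $\kappa_1=\id$ and $\kappa_s\kappa_{s'}=\kappa_{ss'}$. We say that $\kappa$ \emph{contracts} a Lie algebroid structure $\dd$ on $B$ to $\dd_0$ if
\[
\dd_s:=\kappa_s^*\circ\dd\circ\kappa_{1/s}^*,\qquad s>0,
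\]
extends smoothly to $s=0$, with value $\dd_0$. Write $B_s=(B,\dd_s)$. Then $\kappa_s\colon B_s\to B_1$ is a morphism for all $s\geqslant0$, and for $s>0$ the maps $\kappa_s$ are automorphisms of $B_0$. For example, scalar multiplication contracts every structure to zero, since then $\dd_s=s\,\dd$.

\emph{Step one.} Suppose that $\kappa$ contracts two structures $B^\pm=(B,\dd^\pm)$ to the same $B_0$. We join them by a Lie algebroid $\widehat B$ on $N\times\R$. The function
\[
\lambda(t)=\exp\big(\tfrac12(1-t^{-2})\big),\qquad\lambda(0)=0,
\]
is smooth, flat at $0$, and satisfies $\lambda(\pm1)=1$ and $t^3\dot\lambda=\lambda$. As a bundle, $\widehat B$ is the product of $B$ with the trivial line bundle on $\R$, whose coframe we call $\theta$. Its forms are thus $a_t+\theta\wedge b_t$, with $a_t,b_t$ smooth families of forms on $B$. Put $\mathcal L=\frac{\dd}{\dd s}\big|_{s=1}\kappa_s^*$, and define a derivation by
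\begin{equation}\label{eq:bridge}
\widehat\dd\,a_t=\dd^{\pm}_{\lambda(t)}a_t+\theta\wedge\big(t^3\dot a_t-\mathcal La_t\big)\quad\text{for }\pm t\geqslant0,\qquad\widehat\dd\,\theta=0 .
\end{equation}
Its coefficients are smooth, because $\dd^\pm_{\lambda(t)}-\dd_0$ is flat at $t=0$. Over $\R_\pm=\{\pm t>0\}$, the substitution
\[
a_t\mapsto\kappa_{\lambda(t)}^*a_t,\qquad \dd t\mapsto t^3\theta
\]
carries the differential of $B^\pm\times T\R_\pm$ to $\widehat\dd$, because $t^3\frac{\dd}{\dd t}\kappa_{\lambda(t)}^*=\mathcal L\kappa^*_{\lambda(t)}$. Hence $\widehat\dd^2=0$ for $t\neq0$, and by continuity everywhere. We obtain isomorphisms
\begin{equation}\label{eq:ends}
\widehat B|_{N\times\R_\pm}\simeq B^\pm\times T\R_\pm ,
\end{equation}
under which the inclusions $\iota_\pm\colon B^\pm\to\widehat B$ at $t=\pm1$ become the standard ones.

\emph{Step two.} Let $\mathbb I$ be the action algebroid of the vector field $t^3\partial_t$ on $\R$. For any Lie algebroid $E$, the differential of $E\times\mathbb I$ is $\dd(a_t+\theta\wedge b_t)=\dd_Ea_t+\theta\wedge(t^3\dot a_t-\dd_Eb_t)$. The operator
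\[
K_0(a_t+\theta\wedge b_t)=\int_{-1}^1\frac{b_t-b_0-t\dot b_0-\frac12t^2\ddot b_0}{t^3}\,\dd t
\]
has a smooth integrand, and satisfies
\begin{equation}\label{eq:homotopy}
(\dd K_0+K_0\dd)(a_t+\theta\wedge b_t)=a_1-a_{-1} .
\end{equation}
So $\mathbb I$ serves as an interval in cohomology, although $1$ and $-1$ lie in different orbits. If $f\colon E\to B$ is a morphism to both $B^+$ and $B^-$, and $\kappa_sf=f$ for all $s$, then $f^*\dd_s^\pm=\dd_Ef^*$ and $f^*\mathcal L=0$. By \eqref{eq:bridge}, $f\times\id\colon E\times\mathbb I\to\widehat B$ is then a morphism, and by \eqref{eq:homotopy}, $\iota_+f$ and $\iota_-f$ induce the same map in cohomology.

\emph{Step three.} Let $(B,g)$ be over $G$, let $\kappa$ contract $B$ to $B_0$, and let $f\colon E\to B$ be a morphism with $\kappa_sf=f$. We claim that
\begin{equation}\label{eq:contract}
f^*c(B,g)=f^*c(B_0,g\kappa_0)
\end{equation}
for every stable class $c$ defined in the index of $B$. Form $\widehat B$ with $B^+=B$ and $B^-=B_0$. Map it to $G$ by $g\kappa_{\lambda(t)}$ for $t\geqslant0$, by $g\kappa_0$ for $t\leqslant0$, and by zero on the added line. This bundle map is smooth. Under \eqref{eq:ends} it becomes $g\pr$ and $g\kappa_0\pr$ respectively, so by continuity it is a morphism. By (L) and (S), $\iota_\pm^*c(\widehat B)=c(B^\pm)$, and Step two gives \eqref{eq:contract}.

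\emph{Step four.} For $Y$ of any index, define $c(Y)$ to be the restriction of $c(Y\times Z^{m,n})$ to $Y\times 0$, where $n-m$ is chosen to make the index of the product equal to $d$. Scalar multiplication contracts $T\R$ to $Z^{1,1}$. By (S) and \eqref{eq:contract}, the definition is therefore unchanged when $(m,n)$ is replaced by $(m+1,n+1)$. So $c(Y)$ is well defined, it satisfies (L) and (S), and \eqref{eq:point} holds for $B=Z^{m,n}$ and $x=0$. For a general $B$, use (L) to replace its base by a chart $\R^m$ centred at $x$, and then apply \eqref{eq:contract} to scalar multiplication on the factor $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:poly}]
Let $N$ be the base of $B$, and fix $x_0\in N$.

\emph{Step one.} For some $l$, the vector bundle $B\oplus\R^l$ carries a transitive Lie algebroid structure. Indeed, choose $\nu$ with $TN\oplus\nu$ trivial, put $W=B\oplus\nu$, and choose $W'$ with $W\oplus W'$ trivial. The semidirect product
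\[
B^-:=\big(\DD(W)\times_{TN}\DD(W')\big)\ltimes\big(\Hom(W,W')\oplus\Hom(W',W)\oplus W\big)
\]
is transitive, and its underlying bundle is $TN\oplus\operatorname{End}(W\oplus W')\oplus\nu\oplus B\simeq B\oplus\R^l$.

Put $B^+=B\times Z^{0,l}$. Scalar multiplication contracts both $B^+$ and $B^-$ to zero, so \eqref{eq:bridge} joins them by a Lie algebroid $\widehat B$. Let $j\colon B\to\widehat B$ be the inclusion into $B^+$ followed by $\iota_+$. By \eqref{eq:ends} and \eqref{eq:point},
\begin{equation}\label{eq:j}
(\id\times j)^*c(Y'\times\widehat B)=c(Y'\times B)\qquad\text{for every $Y'$ over $G$.}
\end{equation}

\emph{Step two.} There is a linear map $K\colon\Omega^1(\widehat B)\to C^\infty(N)$ with
\begin{equation}\label{eq:K}
K\widehat\dd u=j^*u-u(x_0,-1),\qquad u\in C^\infty(N\times\R).
\end{equation}
To construct it, let $E$ be the Lie algebroid of rank zero on $N$. Pulling back to $E\times\mathbb I$ and applying $K_0$ gives an operator $K_1$ with $K_1\widehat\dd u=u(\cdot,1)-u(\cdot,-1)$. Next choose a linear splitting $\varsigma\colon TN\to B^-$ of the anchor, a locally finite partition of unity $(\rho_i)$ subordinate to coordinate balls $N_i$, and paths $\gamma_{i,x}$ from $x_0$ to $x$ depending smoothly on $x\in N_i$. Then
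\[
(K_2\chi)(x)=\sum_i\rho_i(x)\int_{\gamma_{i,x}}\varsigma^*\iota_-^*\chi
\]
satisfies $K_2\widehat\dd u=u(\cdot,-1)-u(x_0,-1)$. Take $K=K_1+K_2$, and extend it by zero to forms of degree $\ne1$.

\emph{Step three.} Let $\varepsilon\colon B\to B$ be the constant morphism with value $0_{x_0}$, and put
\[
R=(1-\varepsilon^*)\big(j^*-\dd K-K\widehat\dd\big)\colon\ \Omega(\widehat B)\longrightarrow\Omega(B).
\]
This is a cochain map homotopic to $(1-\varepsilon^*)j^*$, and by \eqref{eq:K} it vanishes in degree zero.

The operator $K$ is composed of pullbacks, derivatives in $t$, integrals over compact intervals and a locally finite sum with smooth coefficients. It can therefore be applied to smooth families of forms, and it commutes with derivatives in the parameters. So for any $Y'$ it acts in the last variable on $\Omega(Y'\times\widehat B)$, and with the usual sign rule it anticommutes with the differential of $Y'$. Thus $R$ defines a cochain map $\Omega(Y'\times\widehat B)\to\Omega(Y'\times B)$, homotopic to $(1-\varepsilon^*)j^*$. It preserves the degree in each factor, and kills the forms of degree zero in $\widehat B$.

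Apply $R$ successively in all $k+1$ copies of $\widehat B$ in $Y\times\widehat B^{k+1}$. Each component of a $k$-form has degree zero in one of these copies, so the composite vanishes on $k$-forms. Evaluating it on $c(Y\times\widehat B^{k+1})$ and using \eqref{eq:j}, we get
\[
(1-\varepsilon_1^*)\cdots(1-\varepsilon_{k+1}^*)\,c\big(Y\times B^{k+1}\big)=0 .
\]
Expand the product and pull back by $\Delta_{k+1}$. By \eqref{eq:point} and (L), each term containing $k+1-n$ of the $\varepsilon_i^*$ becomes $(-1)^{k+1-n}\Delta_n^*c(Y\times B^n)$. This is the required identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lin}]
Regard every VB-algebroid over $E$ as being over $G$, through its projection to $E$ followed by $gf$.

\emph{Step one.} With $E\times B$ over $G$ through $B$, we claim that
\begin{equation}\label{eq:graph}
(\id,f)^*c(E\times B)=o^*c(f^*TB).
\end{equation}
Let $f$ cover $\phi\colon M\to N$, and put $V=\phi^*TN$ and $C=\phi^*B$. Choose a tubular neighbourhood of the graph of $\phi$ of the form
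\[
V\longrightarrow M\times N,\qquad y\in V_x\mapsto(x,\psi(y)),
\]
where $\psi(0_x)=\phi(x)$ and the fibre derivative of $\psi$ at $0_x$ is the identity. Choose isomorphisms $\Theta_y\colon B_{\phi(x)}\to B_{\psi(y)}$, smooth in $y$, with $\Theta_0=\id$. Then
\[
(e,z,y)\longmapsto\big(e,\ \Theta_y(f(e)+z)\big)
\]
identifies the bundle $E\oplus C\oplus V\to V$ with the restriction of $E\times B$ to this neighbourhood. Under this identification, the projection to $E$ is a morphism, and $(\id,f)$ becomes the zero section $o$.

Put $\kappa_s(e,z,y)=(e,sz,sy)$. On forms coming from $E$ we have $\dd_s=\dd_E$, while
\[
\dd_sy=s^{-1}\kappa_s^*(\dd y),\qquad \dd_sz=s^{-1}\kappa_s^*(\dd z).
\]
Since $o$ is a morphism, $\kappa_0^*$ kills $\dd y$ and $\dd z$. So these expressions extend smoothly to $s=0$, and $\kappa$ is a contraction.

To identify the limit, consider $F_s(e,z,y)=\Theta_{sy}(f(e)+sz)\in B$. Then $F_0=f\pr_E$, and the velocity $\dot F_0$ identifies $E\oplus C\oplus V$ with $f^*TB$. For $\chi\in\Omega(B)$ we have $\dd_sF_s^*\chi=F_s^*\dd\chi$. Differentiate this at $s=0$, noting that $\dd_sF_0^*\chi$ is independent of $s$. We find $\dd_0\dot F_0^*(\chi^T)=\dot F_0^*(\dd\chi)^T$, so $\dd_0$ is the differential of $f^*TB$. The limit is over $G$ through $gF_0=gf\pr_E$. Now \eqref{eq:graph} follows from (L) and \eqref{eq:contract}.

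\emph{Step two.} Let $n\geqslant1$, and put $D''=D'\oplus(TE)^{\oplus(n-1)}$. Apply \eqref{eq:graph} with $B\times E^{n-1}$ and $B'\times E^{n-1}$ in place of $B$. This gives
\begin{gather*}
(f,\id,\dots,\id)^*c(B\times E^n)=o^*c(D\oplus D''),\\
(f',\id,\dots,\id)^*c(B'\times E^n)=o^*c(D^0\oplus D'').
\end{gather*}
Multiplying the core of $D$ by $s$ turns its equations \eqref{eq:vb} into $\dd_sy=s\bd z-\beta y$ and $\dd_sz=-\alpha z$. This contracts $D\oplus D''$ to $D^0\oplus D''$ and fixes $o$, so the two right-hand sides agree by \eqref{eq:contract}. By Proposition~\ref{pro:poly}, summing the left-hand sides with the weights $a_n$ gives $f^*c(B)=f'^*c(B')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:split}]
Let $(\bd,\alpha,\beta,\omega)$ be the data of a decomposition of $D_A$. Since $V$ is trivialized, $\beta$ is a globally defined matrix of one-forms. Let $\pi\colon E\to A$ be the fat algebroid of $D_A\oplus\mathbf 1_k$, and write its tautological form in blocks as
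\[
\begin{pmatrix}\eta&\xi\\ \zeta&\gamma\end{pmatrix}\colon\ V\oplus\R^k\longrightarrow C\oplus\R^k .
\]
Equation \eqref{eq:fat} becomes
\begin{equation}\label{eq:blocks}
\begin{aligned}
\dd\eta&=-\omega-\alpha\eta-\eta\beta-\eta\bd\eta-\xi\zeta,&\qquad \dd\xi&=-(\alpha+\eta\bd)\xi-\xi\gamma,\\
\dd\zeta&=-\zeta(\beta+\bd\eta)-\gamma\zeta,& \dd\gamma&=-\gamma^2-\zeta\bd\xi .
\end{aligned}
\end{equation}
By item 3, $\pi^*D_A\oplus\mathbf 1_k$ has a strict decomposition, in which
\[
\beta'=\begin{pmatrix}\beta+\bd\eta&\bd\xi\\ \zeta&\gamma\end{pmatrix}.
\]
As $\beta'$ is flat, the forms $\tau_j=\tr\beta'^j$ are closed. We shall construct, on a subcomplex, a left inverse of $\pi^*$ which kills them.

\emph{Step one.} The group $\mathrm{GL}_k$ acts on $E$ by $(\xi,\zeta,\gamma)\mapsto(\xi a^{-1},a\zeta,a\gamma a^{-1})$, fixing $\eta$ and $\Omega(A)$. This action preserves \eqref{eq:blocks}, and is completely reducible on the fibres of $\wedge E^*$. The projection onto the invariant forms $\Omega(E)^{\mathrm{GL}_k}$ is therefore a cochain map.

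In degrees $\leqslant k$, the algebra $\Omega(E)^{\mathrm{GL}_k}$ is, locally on $M$, the free graded-commutative $\Omega(A)$-algebra on the entries of the $\Hom(V,C)$-valued forms
\[
\eta,\qquad w_j:=\xi\gamma^j\zeta\quad(j\geqslant0),
\]
and on the forms $\tr\gamma^j$, $j$ odd. Indeed, by the fundamental theorems of invariant theory \cite{We}, the invariants of $(\R^k)^{\otimes i}\otimes(\R^{k*})^{\otimes i'}$ vanish for $i\neq i'$, and have the complete contractions as a basis for $i=i'\leqslant k$. A complete contraction of the $\R^k$-indices of letters $\xi,\zeta,\gamma$ is a disjoint union of paths $\xi\gamma^j\zeta$ and cycles $\tr\gamma^j$. Passing from tensor powers to exterior powers amounts to taking coinvariants under signed permutations of like letters. This imposes graded commutativity among the components, and kills precisely the cycles of even length, whose rotation is an odd permutation.

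Expanding the trace and using cyclicity, we see that $\tau_j-\tr\gamma^j$ is a polynomial in the entries of $\beta$, $\bd\eta$ and the $\bd w_i$. So we may use the $\tau_j$ as free generators in place of the $\tr\gamma^j$. Hence there is a unique multiplicative, $\Omega(A)$-linear map $\Pi\colon\Omega^{\leqslant k}(E)^{\mathrm{GL}_k}\to\Omega^{\leqslant k}(A)$ with
\[
\Pi(1)=1,\qquad\Pi(\eta)=0,\qquad\Pi(\tau_j)=0,\qquad\Pi(w_j)=v_j:=(-1)^{j+1}\omega\beta^j .
\]
These formulas do not depend on the local frame of $C$, so $\Pi$ is globally defined.

\emph{Step two.} We check that $\Pi\dd=\dd\Pi$ on forms of degree $<k$. It suffices to do so on generators. It is clear for $\tau_j$, and $\Pi(\dd\eta)=-\omega-v_0=0$. Let $\delta_j$ be $1$ for $j$ odd and $0$ for $j$ even. From \eqref{eq:blocks} and \eqref{eq:structure},
\begin{gather*}
\dd(\gamma^j)=-\delta_j\gamma^{j+1}-\sum_{a+b=j-1}(-1)^a\gamma^a\zeta\bd\xi\gamma^b,\\
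\dd(\beta^j)=-\delta_j\beta^{j+1}+\sum_{a+b=j-1}(-1)^a\beta^a\bd\omega\beta^b .
\end{gather*}
The Leibniz rule then gives
\begin{align*}
\dd w_j&=-(\alpha+\eta\bd)w_j+(-1)^jw_j(\beta+\bd\eta)-\delta_jw_{j+1}+\sum_{a+b=j-1}(-1)^aw_a\bd w_b,\\
\dd v_j&=-\alpha v_j+(1-\delta_j)v_j\beta+\sum_{a+b=j-1}(-1)^av_a\bd v_b .
\end{align*}
Since $v_{j+1}=-v_j\beta$ and $(-1)^j+\delta_j=1-\delta_j$, we obtain $\Pi(\dd w_j)=\dd v_j$.

\emph{Step three.} Suppose that $\sum_I\pi^*(\chi_I)\,\tau_I=\dd\chi$ in $\Omega^k(E)$, where the $\chi_I$ are cocycles representing the $x_I$. The left-hand side is $\mathrm{GL}_k$-invariant, so we may replace $\chi$ by its invariant part. Applying $\Pi$ gives $\chi_\varnothing=\dd\,\Pi(\chi)$, that is, $x_\varnothing=0$.
\end{proof}

\end{document}
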